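\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\vp{\varphi}
\def\ol#1{\overline{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The volume fraction of the I-WP surface]
{A hypergeometric formula for the volume fraction of Schoen's I-WP minimal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schoen's triply periodic minimal surface I-WP divides space into two labyrinths of different volumes, whose ratio has been known only numerically. We express it by a value of ${}_3F_2$ at $1$, and show that it is determined by a single plane section. The formula is proved in two ways, by harmonic volume and by comparing plane areas.
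\end{abstract}

\maketitle

\section{Introduction}

The areas of the classical triply periodic minimal surfaces can be written in closed form. In a cubic cell of side $1$, the P surface of Schwarz has area
\[
3\,K(\tfrac12)/K(\tfrac{\sqrt3}{2})=2.345\ldots,
\]
where $K(k)$ is the complete elliptic integral of modulus $k$. The I-WP surface of Schoen \cite{schoen} has area $2\sqrt3$, by Cvijovi\'c and Klinowski \cite{ck}. Our subject is the other basic measurement of such a surface. An embedded triply periodic minimal surface divides $\R^3$ into two regions, called labyrinths, and the proportion of space that a labyrinth occupies is its \emph{volume fraction}.

If an isometry exchanges the labyrinths, the volume fraction is $1/2$. This applies to every surface of genus $3$, the least possible genus of a non-flat example (Meeks \cite{meeks}), and in particular to the P and D surfaces and the gyroid. Meeks conjectured that the two volumes always agree. Anderson, Davis, Scriven and Nitsche \cite{adsn} found numerically that this fails for I-WP, which has genus $4$: they obtained $0.536$. Unequal volumes can also be seen in the nearly degenerate surfaces of Traizet \cite{traizet}.

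The problem of finding the exact value has remained, although the Weierstrass representation of I-WP is explicit \cite{lhn}. The literature on cubic phases of amphiphilic systems, where both constants are needed, uses exact areas together with numerical volume fractions (see \cite{sg}). As far as we know, no closed formula has been given for any embedded triply periodic minimal surface whose labyrinths have different volumes.

We solve this problem for I-WP in Theorem \ref{main}. The larger labyrinth has volume fraction
\[
v=\frac23+\frac1{3\sqrt3}-\frac{32\,\pi^3}{9\,\Gamma(\frac13)^6}\cdot
{}_3F_2\left(\begin{matrix}\frac23,\frac23,\frac1{12}\\[2pt] 1,\frac{13}{12}\end{matrix};1\right)
=0.5365\ldots .
\]
Moreover, if $s$ is the proportion that this labyrinth occupies in a mirror plane parallel to a face of the cubic cell, then
\[
v=\frac13+\frac s2.
\]

A volume fraction is an instance of the harmonic volume of B.~Harris \cite{harris1}, who expressed that invariant by iterated integrals and evaluated it for the Fermat quartic \cite{harris2}. For the Klein quartic and the Fermat curves, Tadokoro \cite{tadokoro} and Otsubo \cite{otsubo} wrote such integrals as values of ${}_3F_2$. Abel--Jacobi invariants were applied to periodic minimal surfaces by Pirola \cite{pirola}. The Riemann surface of I-WP is a quotient of the Fermat curve of degree $12$, and our first proof follows Harris's method. The second compares plane areas, and it also yields the relation between $v$ and $s$. Both rest on a conformal automorphism of order $12$ which does not come from an isometry of $\R^3$, but which preserves the area of the horizontal projection.

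Section \ref{main-sect} contains the statement and a numerical enclosure of $v$. The two proofs occupy Sections \ref{first-sect} and \ref{second-sect}. Section \ref{problem-sect} records what we have not been able to decide.

\subsection*{Notations}
We put $\zeta=e^{\pi i/6}$ and $\omega=\zeta^4=e^{2\pi i/3}$. We identify $\R^3$ with $\C\times\R$ by $w=x_1+ix_2$. The beta function is written $B(p,q)$, and $(p)_n=p(p+1)\cdots(p+n-1)$. Set
\[
\kappa=\frac14B\Bigl(\frac13,\frac13\Bigr)=\frac{\sqrt3\,\Gamma(\frac13)^3}{8\pi},
\qquad c_n=\frac{(\frac23)_n}{n!},
\qquad F_r=\sum_{n=0}^\infty\frac{c_n^2}{12n+r}\quad(r=1,7).
\]
The series converge because $c_n=O(n^{-1/3})$, and
\[
F_1={}_3F_2\left(\begin{matrix}\frac23,\frac23,\frac1{12}\\[2pt] 1,\frac{13}{12}\end{matrix};1\right).
\]

\section{Main Theorem}\label{main-sect}

Let $M$ be the compact Riemann surface of genus $4$ given by
\[
y^3=g(1-g^4).
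\]
It carries the holomorphic forms
\[
\vp_m=\frac{g^m\,dg}{\kappa\,y^2},\qquad m=0,1,2.
\]
Let $f_m$ be the multivalued primitive of $\vp_m$ with base point $(g,y)=(0,0)$. The Weierstrass representation
\[
X=(x_1,x_2,x_3)=\re\bigl(f_0-f_2,\ i(f_0+f_2),\ 2f_1\bigr)
\]
can be written as
\begin{equation}\label{weier}
w=\ol{f_0}-f_2,\qquad x_3=2\re f_1.
\end{equation}
We shall check in Lemma \ref{period} that its periods form the body-centred cubic lattice
\[
\Lambda=(6\Z)^3+\Z\,(3,3,3),
\]
whose covolume is $108$.

Up to a similarity, the image of $X$ is the I-WP surface \cite{lhn}, \cite{ck}. The only fact that we take from the literature is its embeddedness (Karcher \cite{karcher}), in the following form: \emph{the map $X\colon M\to\R^3/\Lambda$ is an embedding, and its image is the common boundary of the two components of its complement.}

\begin{thm}\label{main}
Let $\Omega\subset\R^3/\Lambda$ be the component that contains the point $(3,-3,-1)$. Let $v$ be its volume fraction, and let $s$ be the proportion of the area of the plane $x_3=-1$ that lies in it. Then
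\begin{equation}\label{formula}
v=\frac23+\frac1{3\sqrt3}-\frac{32\,\pi^3}{9\,\Gamma(\frac13)^6}\cdot
{}_3F_2\left(\begin{matrix}\frac23,\frac23,\frac1{12}\\[2pt] 1,\frac{13}{12}\end{matrix};1\right)
\end{equation}
and
\begin{equation}\label{relation}
v=\frac13+\frac s2.
\end{equation}
\end{thm}

The constant in front of ${}_3F_2$ equals $\pi/(6\kappa^2)$. By the identity
\begin{equation}\label{shuffle}
F_1+F_7=\frac{4\kappa^2}{\sqrt3\,\pi},
\end{equation}
proved in Lemma \ref{iterated}, formula \eqref{formula} is equivalent to each of
\begin{align}
v&=\frac23-\frac{\pi}{12\kappa^2}\,(F_1-F_7) \label{symmetric}\\
&=\frac23-\frac{32\,\pi^3}{3\,\Gamma(\frac13)^6}\sum_{n=0}^\infty\frac{c_n^2}{(12n+1)(12n+7)} \notag\\
&=\frac23-\frac1{3\sqrt3}+\frac{32\,\pi^3}{63\,\Gamma(\frac13)^6}\cdot
{}_3F_2\left(\begin{matrix}\frac23,\frac23,\frac7{12}\\[2pt] 1,\frac{19}{12}\end{matrix};1\right). \notag
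\end{align}

\begin{cor}
We have $0.53652<v<0.53654$. In particular, $\Omega$ is the larger labyrinth.
\end{cor}

\begin{proof}
For $n\ge1$ put $b_n=c_n^2\,(30n+13)/(240n)$. Then $b_n\to0$, and from $c_{n+1}/c_n=(3n+2)/(3n+3)$ we get
\[
b_n-b_{n+1}=\frac{c_n^2}{12n+1}\,(1-\varepsilon_n),\qquad
\varepsilon_n=\frac{567n^2+307n-117}{2160\,n(n+1)^3}.
\]
For $n\ge10$ we have $0<\varepsilon_n<\frac{567}{2160(n+1)^2}<\frac1{450}$. Hence
\[
b_{10}<\sum_{n\ge10}\frac{c_n^2}{12n+1}<\frac{450}{449}\,b_{10}.
\]
Here $b_{10}=0.0149885\ldots$, and the terms of $F_1$ with $n\le9$ add up to $1.0666087\ldots$. Thus $1.081597<F_1<1.081631$. It remains to insert this in \eqref{formula}, together with
\[
\frac23+\frac1{3\sqrt3}=0.85911675\ldots,\qquad
\frac{32\,\pi^3}{9\,\Gamma(\frac13)^6}=0.29825009\ldots. \qedhere
\]
\end{proof}

\section{First Proof: Harmonic Volume}\label{first-sect}

In this section we prove \eqref{formula}. Subsections \ref{period-sub} and \ref{section-sub} describe the geometry of the surface, and they serve the second proof as well.

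\subsection{The Fermat quotient and its periods}\label{period-sub}

The automorphism $\sigma(g,y)=(ig,\zeta y)$ of $M$ has order $12$, and
\begin{equation}\label{eigen}
\sigma^*\vp_0=\zeta\vp_0,\qquad \sigma^*\vp_1=\omega\vp_1,\qquad \sigma^*\vp_2=\zeta^7\vp_2 .
\end{equation}
The quotient map by $\sigma$ is $t=g^4\colon M\to\P^1$. It is branched only over $0$, $1$ and $\infty$, where the fibres consist of $1$, $4$ and $1$ points respectively.

Let $\Delta$ be the closed unit disc with coordinate $z$. We map it to $M$ by
\[
g=z^3,\qquad y=z(1-z^{12})^{1/3},
\]
using the principal branch. This identifies the interior of $\Delta$ with $\{|g|<1\}$, and $\sigma$ becomes $z\mapsto\zeta z$. On $\Delta$ we always use the following branches:
\begin{equation}\label{series}
\vp_m=\frac3\kappa\,\frac{z^{3m}\,dz}{(1-z^{12})^{2/3}},\qquad
f_m=\frac3\kappa\sum_{n=0}^\infty\frac{c_n\,z^{12n+3m+1}}{12n+3m+1}.
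\end{equation}
For $j\in\Z/12\Z$, let $e_j$ be the radius from $0$ to $\zeta^j$, and let $\gamma_j$ be the counterclockwise boundary arc from $\zeta^j$ to $\zeta^{j+1}$. We use the same letters for their images in $M$. Let $P_j\in\C\times\R$ be the value of $X$ at $z=\zeta^j$, and let $w_j$ be its first component.

\begin{lem}\label{period}
We have $f_0(1)=\sqrt3+1$, $f_1(1)=1$ and $f_2(1)=\sqrt3-1$. Moreover
\[
P_0=(2,\,2),\qquad P_1=(3-i,\,-1),\qquad P_2=(1-3i,\,-1),
\]
and $P_{j+3}$ is obtained from $P_j$ by the rotation $w\mapsto-iw$. The period lattice of $X$ is $\Lambda$.
\end{lem}

\begin{proof}
The substitution $t=z^{12}$ gives $f_m(1)=B(\frac{3m+1}{12},\frac13)/(4\kappa)$. So $f_1(1)=1$, and by the reflection formula
\[
\frac{f_0(1)}{f_2(1)}
=\frac{\Gamma(\frac1{12})\Gamma(\frac{11}{12})}{\Gamma(\frac5{12})\Gamma(\frac7{12})}
=\frac{\sin(5\pi/12)}{\sin(\pi/12)}=2+\sqrt3.
\]
The substitution $g\mapsto(1-g)/(1+g)$ multiplies $g(1-g^4)$ by $8/(1+g)^6$, and it shows that
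\[
\int_0^1\frac{(1-g^2)\,dg}{(g(1-g^4))^{2/3}}=\int_0^1\frac{2g\,dg}{(g(1-g^4))^{2/3}} .
\]
This means $f_0(1)-f_2(1)=2f_1(1)=2$, and the first assertion follows. By \eqref{weier} and \eqref{eigen},
\[
P_j=\bigl((\sqrt3+1)\zeta^{-j}-(\sqrt3-1)\zeta^{7j},\ 2\re\omega^j\bigr),
\]
which gives the second.

The graph $t^{-1}[0,1]\subset M$ is the union of the $e_j$. Its complement is an open disc, since it covers $\P^1\setminus[0,1]$ with a single, totally ramified, branch point. Two edges $e_j$ and $e_{j'}$ end at the same point of $M$ if and only if $j\equiv j'\pmod 4$. So the periods are generated by the vectors $P_j-P_{j'}$ with $j\equiv j'\pmod 4$. Equivalently, they are generated by
\[
P_0-P_4=(3+3i,\,3),\qquad P_0-P_8=(3-3i,\,3)
\]
and their images under the powers of $w\mapsto-iw$. These vectors generate $\Lambda$.
\end{proof}

Let $\Theta=X^*(dx_1\wedge dx_2)$, a smooth $2$-form on $M$. By \eqref{weier},
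\begin{equation}\label{Theta}
\Theta=\frac i2\,dw\wedge d\ol w
=\frac i2\bigl(\vp_2\wedge\ol{\vp_2}-\vp_0\wedge\ol{\vp_0}\bigr).
\end{equation}
From \eqref{eigen} we obtain the two properties of $\sigma$ on which both proofs depend:
\begin{equation}\label{key}
\sigma^*\Theta=\Theta,\qquad \sum_{j=0}^{11}(\sigma^j)^*dx_3=0 .
\end{equation}

\subsection{The mirror section}\label{section-sub}

The function $x_3$ is defined modulo $3$ on $\R^3/\Lambda$. Its level set $H=\{x_3\equiv-1\}$ is the image of the plane $x_3=-1$, and the coordinate $w$ on this plane identifies $H$ with $\C/6\Z[i]$. Put $o=3-3i$.

\begin{lem}\label{section}
The surface meets $H$ transversally, along the image of
\[
\gamma=\gamma_1+\gamma_4+\gamma_7+\gamma_{10}.
\]
This image is a simple closed curve running counterclockwise around $o$. It consists of the convex arc $w(\gamma_1)$ from $o+2i$ to $o-2$ and of its rotations about $o$ through multiples of $\pi/2$. The disc that it bounds is $\Omega\cap H$.
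\end{lem}

\begin{proof}
Parametrize $\gamma_1$ by $z=e^{i\theta/3}$ with $\pi/2\le\theta\le\pi$. Then
\[
1-z^{12}=|2\sin2\theta|\,e^{i(2\theta-3\pi/2)},
\]
and the argument displayed lies in $[-\pi/2,\pi/2]$. With $\mu=\kappa^{-1}|2\sin2\theta|^{-2/3}>0$, formula \eqref{series} gives
\begin{equation}\label{arc}
\vp_0=-ie^{-i\theta}\mu\,d\theta,\qquad
\vp_1=-i\mu\,d\theta,\qquad
\vp_2=-ie^{i\theta}\mu\,d\theta
\qquad\text{on }\gamma_1 .
\end{equation}
Hence $f_1$ moves monotonically along the vertical segment from $\omega$ to $\omega^2$, and $x_3=-1$ on $\gamma_1$. Also $dw=2ie^{i\theta}\mu\,d\theta$. So $w(\gamma_1)$ is a convex arc from $w_1=o+2i$ to $w_2=o-2$, whose tangent turns counterclockwise from the direction $-1$ to the direction $-i$.

The automorphism $\sigma^3$ acts by $(w,x_3)\mapsto(-iw,x_3)$. On $H$ this is a rotation about $o$, because $-io-o=-6$. The four arcs of $\gamma$ therefore form a closed convex curve around $o$. It lies in a square of side $4$, so it is embedded in $H$.

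To see that there is no other intersection, consider the quotient map by $\sigma^3$,
\[
p\colon M\longrightarrow E=\{Y^3=t(1-t)\},\qquad (t,Y)=(g^4,gy).
\]
The curve $E$ has genus $1$, and $\vp_1=p^*\psi$ with $\psi=dt/(4\kappa Y^2)$. The integrals of $\psi$ over the three lifts of $[0,1]$ are $1$, $\omega$ and $\omega^2$. As in Lemma \ref{period}, their differences generate the periods, so $\int\psi$ identifies $E$ with $\C/\sqrt{-3}\,\Z[\omega]$. The fibres of
\[
2\re\colon\ \C/\sqrt{-3}\,\Z[\omega]\longrightarrow\R/3\Z
\]
are circles of length $\sqrt3=|\omega-\omega^2|$. Thus $p(\gamma_1)$ is the whole fibre over $-1$, and its preimage in $M$ is $\gamma$.

The intersection is transversal because $\vp_1$ vanishes only at $g=0$ and $g=\infty$. Hence the two sides of the curve in $H$ lie in different labyrinths, and the disc contains the point $(o,-1)$ that defines $\Omega$.
\end{proof}

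Since the Gauss map $g$ has modulus $1$ on $\gamma$, the intersection is in fact orthogonal. So $x_3=-1$ is a mirror plane, by the Schwarz reflection principle.

Let $V=108\,v$ be the volume of $\Omega$, and let $A=36\,s$ be the area of $\Omega\cap H$. Cut $\Omega$ and $M$ along $H$, and let $h\in[0,3]$ be the continuous branch of $x_3+1$ on the resulting spaces. Orient $M$ as the boundary of $\Omega$. The boundary of the cut surface then consists of $\gamma$ at $h=0$ and $-\gamma$ at $h=3$. Stokes' theorem for $h\,dx_1\wedge dx_2$ gives
\begin{equation}\label{stokes}
V=3A+\int_Mh\,\Theta .
\end{equation}

\subsection{Reduction to an iterated integral}

The next proposition is the form that Harris's formula \cite{harris1} takes in our case. We prove it directly, because we need the volume itself and not only its class modulo the volume of the torus.

\begin{prop}\label{harmonic}
Put $J=\int_{e_0}(f_0\,\vp_2-f_2\,\vp_0)$. Then $V=72-6\sqrt3\,J$.
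\end{prop}

\begin{proof}
Since $M$ bounds $\Omega$, we have $\int_M\Theta=0$. So $\Theta=d\eta$ for a smooth real $1$-form $\eta$ on $M$. By \eqref{key}, we may average $\eta$ and assume that $\sigma^*\eta=\eta$. Then the second identity in \eqref{key} gives $\int_M dx_3\wedge\eta=0$. Integrating by parts in \eqref{stokes}, we get
\[
V=3A-3\int_\gamma\eta .
\]
On $\Delta$ consider the form $\lambda=\frac12\im\bigl((\ol w-\ol o)\,dw\bigr)$, which also satisfies $d\lambda=\Theta$. We have $A=4\int_{\gamma_1}\lambda$ by Lemma \ref{section}, and $\int_\gamma\eta=4\int_{\gamma_1}\eta$ by invariance. Therefore
\[
V=12\int_{\gamma_1}(\lambda-\eta).
\]
The form $\lambda-\eta$ is closed on the sector with boundary $e_1+\gamma_1-e_2$. Moreover $\int_{e_1}\eta=\int_{e_2}\eta$, again by invariance. Hence
\begin{equation}\label{edges}
V=12\int_{e_2-e_1}\lambda .
\end{equation}

For $0\le r\le1$ we have $w(\zeta^jr)=\zeta^{-j}\bigl(f_0(r)-\omega^{2j}f_2(r)\bigr)$, where $f_0(r)$ and $f_2(r)$ are real. It follows that
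\[
\frac12\im\int_{e_j}\ol w\,dw=-\frac12\im(\omega^{2j})\,J .
\]
The remaining part of $\lambda$ contributes
\[
-\frac12\im\bigl(\ol o\,(w_2-w_1)\bigr)=-\frac12\im\bigl((3+3i)(-2-2i)\bigr)=6
\]
to the integral in \eqref{edges}. So $V=12\bigl(6-\frac{\sqrt3}2J\bigr)$.
\end{proof}

\subsection{Evaluation}

The following computation is of the same kind as those in \cite{tadokoro} and \cite{otsubo}.

\begin{lem}\label{iterated}
We have
\[
\int_{e_0}f_0\,\vp_2=\frac{\sqrt3\,\pi}{2\kappa^2}\,F_1,\qquad
\int_{e_0}f_2\,\vp_0=\frac{\sqrt3\,\pi}{2\kappa^2}\,F_7,
\]
and \eqref{shuffle} holds.
\end{lem}

\begin{proof}
Insert the series \eqref{series}, whose terms are positive on $e_0$. In both cases the $n$th term leads to the integral
\[
\int_0^1\frac{z^{12n+7}\,dz}{(1-z^{12})^{2/3}}
=\frac1{12}B\Bigl(n+\frac23,\frac13\Bigr)=\frac{\pi\,c_n}{6\sqrt3}.
\]
This gives the two formulas. Their sum is $f_0(1)f_2(1)=2$, which proves \eqref{shuffle}.
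\end{proof}

Proposition \ref{harmonic} and Lemma \ref{iterated} give $V=72-9\pi\kappa^{-2}(F_1-F_7)$. After division by $108$ this is \eqref{symmetric}, and \eqref{formula} follows.

\section{Second Proof: Plane Areas}\label{second-sect}

We now derive \eqref{symmetric} from \eqref{stokes} in another way, and prove \eqref{relation} at the same time. Give $\Delta$ its complex orientation, and put
\[
S=-\int_\Delta\Theta .
\]
This is the area of the horizontal projection of the curvilinear dodecagon $X(\Delta)$. By \eqref{series}, \eqref{Theta} and Parseval's identity,
\begin{equation}\label{parseval}
S=\frac{9\pi}{\kappa^2}\,(F_1-F_7).
\end{equation}
We shall find two linear relations among $V$, $A$ and $S$.

\subsection{The volume}

\begin{prop}\label{rel1}
We have $V=3A+S$.
\end{prop}

\begin{proof}
By \eqref{eigen} and \eqref{arc}, the function $f_1$ maps $\gamma_j$ onto the segment from $\omega^j$ to $\omega^{j+1}$. By the maximum principle, $-1<x_3<2$ in the interior of $\Delta$. So $h=x_3+1$ on $\Delta$, with the branch \eqref{series}. The arc $\gamma_1$ lies at $h=0$ and occurs in $\partial\Delta$ with a positive sign. Hence the orientation used in \eqref{stokes} is the complex one.

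The holomorphic involution $\iota(g,y)=(1/g,\,-y/g^2)$ exchanges $\{|g|<1\}$ and $\{|g|>1\}$, and it satisfies
\[
\iota^*\vp_0=-\vp_2,\qquad \iota^*\vp_1=-\vp_1,\qquad \iota^*\vp_2=-\vp_0 .
\]
Thus $\iota^*\Theta=-\Theta$ and $\iota^*dx_3=-dx_3$. It fixes the point $(g,y)=(1,0)$, which lies on $\gamma$. Hence $h\circ\iota=3-h$ outside $\gamma$, and
\[
\int_Mh\,\Theta=\int_\Delta\bigl(h-(3-h)\bigr)\Theta=2\int_\Delta x_3\,\Theta+S .
\]
On $\Delta$ we have $\sum_j x_3\circ\sigma^j=0$, while $\Theta$ is invariant. So the last integral vanishes, and \eqref{stokes} gives the result.
\end{proof}

\subsection{The projected dodecagon}

\begin{prop}\label{rel2}
We have $S=36-\frac32A$.
\end{prop}

\begin{proof}
The signed area enclosed by $w(\partial\Delta)$ is $-S$. We write it as the signed area of the polygon $w_0w_1\cdots w_{11}$ plus those of the twelve lenses between the arcs $w(\gamma_j)$ and their chords.

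By Lemma \ref{period}, the polygon has signed area
\[
\frac12\sum_{j=0}^{11}\im(\ol{w_j}\,w_{j+1})=2\,(-2-8-2)=-24 .
\]
The triangle with vertices $o$, $w_1$, $w_2$ has area $2$. So the lens of $\gamma_1$ has signed area $\ell=A/4-2$, by Lemma \ref{section}. On $\gamma_{1+m}=\sigma^m\gamma_1$, formulas \eqref{eigen} and \eqref{arc} give
\[
dw=(\zeta^{-m}+\zeta^{7m})\,ie^{i\theta}\mu\,d\theta
=i^m\cos\frac{2\pi m}3\cdot2ie^{i\theta}\mu\,d\theta .
\]
Each $w(\gamma_j)$ is therefore the image of $w(\gamma_1)$ under an orientation-preserving similarity. The ratio is $1$ for four of the arcs and $1/2$ for the other eight. Hence
\[
-S=-24+4\ell+8\cdot\frac\ell4=\frac32A-36. \qedhere
\]
\end{proof}

Eliminating $A$ from Propositions \ref{rel1} and \ref{rel2} gives $V=72-S$, which is \eqref{symmetric} by \eqref{parseval}. Eliminating $S$ instead gives $V=36+\frac32A$, which is \eqref{relation}. This completes the proof of Theorem \ref{main}.

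The same series recover the known area, and this provides a check on the normalizations. The area form of the surface is
\[
\frac i2\bigl(\vp_0\wedge\ol{\vp_0}+2\,\vp_1\wedge\ol{\vp_1}+\vp_2\wedge\ol{\vp_2}\bigr).
\]
Since $f_1$ maps $\Delta$ four times over the triangle with vertices $1,\omega,\omega^2$, identity \eqref{shuffle} shows that $X(\Delta)$ has area
\[
\frac{9\pi}{\kappa^2}(F_1+F_7)+6\sqrt3=18\sqrt3 .
\]
A cubic cell of side $6$ carries the area of four such pieces. After scaling to side $1$ we find $2\sqrt3$, in agreement with \cite{ck}.

\section{Open Problems}\label{problem-sect}

Both proofs need \eqref{key}, which comes from the equianharmonic shape of the elliptic curve $E$. They do not cover the other surfaces in Schoen's list whose labyrinths are not congruent.

\begin{prob}
Find an exact formula for the volume fraction of the F-RD surface.
\end{prob}

We have also not determined the arithmetic nature of $v$. The harmonic volume of $M$ computes the Abel--Jacobi image of the cycle $M-M^-$ in the Jacobian (see \cite{harris2}), and a torsion image would force $v$ to be rational. We know of no reason for such an accident, and we expect the following.

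\begin{conj}
The volume fraction of the I-WP surface is irrational.
\end{conj}

By \eqref{relation}, this is equivalent to the irrationality of the area of the plane convex domain in Lemma \ref{section}.

\end{document}
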